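\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corC1}{Corollary C1}
\newtheorem*{corC2}{Corollary C2}
\newtheorem*{theoremD1}{Theorem D1}
\newtheorem*{theoremD2}{Theorem D2}
\newtheorem*{propE}{Proposition E}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cov}{Cov}
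\DeclareMathOperator{\MST}{MST}

\title[Negative association up to a constant]
{Negative association up to a constant\\ for random minimum spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the minimum spanning tree of a finite connected multigraph with
i.i.d.\ atomless weights, and let $p_e=\PP(e\in T)$. Lyons, Peres and Schramm
showed that $T$ need not be negatively associated, and Gupta recently bounded
the correlation of two edges by a universal factor. We show that negative
association, and even the van den Berg--Kesten inequality, hold on every graph
once the edge density is changed by a universal factor. The main theorem
provides random percolation parameters $\pi$ with $\E\pi_e\le40p_e$ such that
\[
\E f(T)\le\exp\bigl(\E\log \E_\pi f\bigr)
\qquad\text{for every increasing }f\ge0 ,
\]
where $\E_\pi$ is expectation under independent percolation with parameters
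$\pi$. For decreasing $f$ the same holds with $\pi=\frac14\one_T$. In particular
$\PP(S\subseteq T)\le40^{|S|}\prod_{e\in S}p_e$ for every edge set $S$, and a
factor exponential in $|S|$ is unavoidable. We also prove that edge correlations
are absolutely summable, uniformly over all graphs, and that $T$ satisfies
scalar and matrix Chernoff bounds about the exact mean. These inequalities hold
for the minimum-weight basis of any matroid.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a finite connected multigraph. Give its edges i.i.d.\ weights
with an atomless distribution, and let $T\subseteq E$ be the spanning tree of
least total weight. Only the ranking of the weights matters, so the law of $T$
is determined by $G$. Put
\[
p_e=\PP(e\in T),\qquad p_{ef}=\PP(e,f\in T).
\]

The uniform spanning tree is \emph{negatively associated}: increasing functions
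of disjoint sets of edges have nonpositive covariance \cite{FM}. This one
property gives product bounds for any number of edges and Chernoff bounds for
edge counts. It is the reason why the uniform tree can so often be treated as if
its edges were independent. The minimum spanning tree does not have it. Lyons,
Peres and Schramm \cite[\S5]{LPS} found a graph with two edges for which
$p_{ef}>p_ep_f$. Lyons then asked whether $p_{ef}\le Cp_ep_f$ holds with a
universal $C$ \cite[Question 3.13]{TZ}, and Gupta \cite[Theorem A]{Gupta} proved
that it does, with $C=8$. More is known on the complete graph. There all pairs
are negatively correlated \cite{TZ,Gupta}, and Makowiec \cite{Mak} has found the
asymptotic probability that the tree contains a fixed forest.

A bound for pairs controls second moments, but it gives no access to large sets
of edges or to general monotone events. We address the broader question of how
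much of negative association survives for $T$. The answer is that all of it
does, on every graph, at the price of a constant factor in the edge density.

\subsection{Comparison with independent percolation}

For $\pi\in[0,1]^E$ let $\PP_\pi$ be the law of the random set that contains each
edge $e$ with probability $\pi_e$, independently, and write $\E_\pi f$ for the
expectation of $f:2^E\to\mathbb R$ under this law. Monotonicity of $f$ refers to
inclusion.

\begin{theoremA}
For every finite connected multigraph there is a random vector $\pi\in[0,1]^E$
with $\E\pi_e\le40\,p_e$ for all $e$, such that for every increasing
$f:2^E\to[0,\infty)$,
\begin{equation}
\label{eq:A}
\E f(T)\;\le\;\exp\bigl(\E\log\E_\pi f\bigr).
\end{equation}
\end{theoremA}

\begin{theoremB}
For every finite connected multigraph and every decreasing
$f:2^E\to[0,\infty)$, inequality \eqref{eq:A} holds with $\pi=\frac14\one_T$.
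\end{theoremB}

These are proved in \S\ref{sec:upper} and \S\ref{sec:lower}. What matters is that
the right side of \eqref{eq:A} is a \emph{geometric} mean over $\pi$. With an
arithmetic mean the statement would be empty, since $\pi=\one_T$ would satisfy
it. The geometric mean is multiplicative, so upper bounds in product form pass
from independent percolation to $T$ with no further loss.

\subsection{Negative association, and any number of edges}

Let $T^+$ be obtained by sampling the vector $\pi$ of Theorem A and then
sampling from $\PP_\pi$. Let $T^-$ be obtained by keeping each edge of $T$
independently with probability $1/4$. Thus
\[
\PP(e\in T^+)\le40\,p_e,\qquad \PP(e\in T^-)=\tfrac14\,p_e .
\]
We write $A_1\circ\dots\circ A_k$ for the event that $A_1,\dots,A_k$ occur with
pairwise disjoint sets of edges as witnesses \cite{BK}.

\begin{corC1}
If $f_1,\dots,f_k\ge0$ are increasing and depend on pairwise disjoint sets of
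edges, and $A_1,\dots,A_k$ are arbitrary increasing events, then
\[
\E\prod_{i=1}^kf_i(T)\le\prod_{i=1}^k\E f_i(T^+),
\qquad
\PP(T\in A_1\circ\dots\circ A_k)\le\prod_{i=1}^k\PP(T^+\in A_i).
\]
For decreasing functions and events the same holds with $T^-$ in place of $T^+$.
\end{corC1}

Neither $T^+$ nor $T^-$ depends on the functions, the events or $k$, and there is
no error term. Inequalities that recover independence after a change of density
are familiar in dependent percolation, where they are called sprinkled
decoupling inequalities; see \cite{Szn}. Here the events need not be separated
in space.

\begin{corC2}
For every set $S$ of edges,
\[
\PP(S\subseteq T)\le40^{|S|}\prod_{e\in S}p_e,
\qquad
\PP(S\cap T=\varnothing)\le\prod_{e\in S}(3/4)^{p_e}.
\]
\end{corC2}

The first inequality answers Lyons's question for any number of edges. In the
language of \cite{FKNP}, the law of $T$ is spread at the scale of its own
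marginals. For $|S|=2$ the constant is worse than Gupta's, but we know of no
earlier bound of this kind on general graphs even for $|S|=3$.

Theorem A has content only when some marginals are below $1/40$. The other
results are informative on low-degree graphs as well, and
Remark~\ref{rem:dual} gives a version for increasing events that is suited to
such graphs.

\subsection{Estimates about the exact mean}

A change of density hides fluctuations of the order of a standard deviation. A
second, simpler argument controls those.

\begin{theoremD1}
For every edge $e$ of a finite connected multigraph,
\[
\sum_{f\ne e}(p_{ef}-p_ep_f)_+\le p_e,
\qquad
\sum_{f\in E}\bigl|\Cov(\one_{e\in T},\one_{f\in T})\bigr|\le4p_e .
\]
\end{theoremD1}

So conditioning on $e\in T$ raises the other marginals by at most $1$ in total.

\begin{theoremD2}
Let $(A_e)_{e\in E}$ be positive semidefinite $m\times m$ matrices of operator
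norm at most $1$. Put $S=\sum_{e\in T}A_e$ and $\mu=\|\E S\|$. Then for all
$t>0$,
\[
\PP\bigl(\|S-\E S\|\ge t\bigr)\le4m\exp\Bigl(-\frac{t^2}{8\mu+25t}\Bigr).
\]
\end{theoremD2}

With $m=1$ this is a Chernoff bound for the number of tree edges in any set. For
the uniform spanning tree, matrix bounds are due to Kyng and Song \cite{KS} and,
in the sharp form, to Kaufman, Kyng and Sold\`a \cite{KKS}. Theorems D1 and D2
are proved in \S\ref{sec:mart}.

All the results so far hold, with the same proofs, when $T$ is the minimum-weight
basis of a finite matroid. Theorems A, B and D1 also pass to the free and wired
minimal spanning forests of infinite graphs (Corollary~\ref{cor:infinite}). The
wired case is the subject of the last question in \cite{Gupta}.

\subsection{The losses are necessary}

\begin{propE}
\begin{enumerate}
\item[(i)] There is $c>1$ such that for every even $k$ some graph has a set $S$
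of $k$ edges with $\PP(S\subseteq T)\ge c^k\prod_{e\in S}p_e>0$.
\item[(ii)] Theorem A is false for deterministic $\pi$, whatever constant
replaces $40$.
\item[(iii)] Two edges that share a vertex can be positively correlated.
\end{enumerate}
\end{propE}

Part (iii) shows that Gupta's exact inequality for adjacent edges of $K_n$
\cite[Theorem B1]{Gupta} does not extend to all multigraphs. The examples are in
\S\ref{sec:examples}.

\subsection{The idea of the proofs}

\subsubsection*{Theorems A and B}
Give the edges rate-one exponential weights and read these as arrival times. The
marginal $p_e$ is then the expected time at which the endpoints of $e$ become
connected. The edges that arrive before a constant multiple of their own $p_e$
form an independent percolation of the right density. The difficulty lies with
the tree edges that arrive later. They cannot be discarded, since the tree has
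to span, and they are dependent, since one shortage of early arrivals can benefit
many of them.

We compare the arrivals with two independent auxiliary processes. The first,
$Y$, is a reference process. It is averaged outside the logarithm and determines
$\pi$. The second, $Z$, supplies edges and is averaged inside the logarithm. A
one-coordinate inequality, tensorised in \S\ref{sec:tensor}, bounds $\E f(T)$ by
the value of the best forest that can be built from the supply, with a penalty
for each usable reference arrival that it passes over. The induction on
coordinates is in the tradition of Talagrand \cite{Tal} and Maurey \cite{Mau}.

Next we cut time into dyadic layers. If $k$ later edges of a forest are each
spanned by the reference arrivals of one layer, then by a rank count the forest
passed over at least $k$ arrivals of that layer. Hence each forest edge can be
charged a separate penalty for every earlier layer that spans it. This is the
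step at which the dependence between edges disappears. The penalty per layer
outweighs the doubling of the layers, so the total supply of $e$ is $O(p_e)$.
Edges spanned by no earlier layer are not penalised; they resemble the light
edges of Karger, Klein and Tarjan \cite{KKT}. Independent layers of percolation
also underlie Gupta's second-moment estimate for connection times.

Theorem B uses the same tensorisation, together with the fact that one additional
arrival removes at most one edge from the tree.

\subsubsection*{Theorems D1 and D2}
We reveal the edges accepted by Kruskal's algorithm one at a time. Accepting an
edge lowers the conditional probabilities of the others, and these decrements
form a doubly stochastic matrix. This plays the part of the stochastic covering
property in the martingale arguments of Pemantle and Peres \cite{PP} and of
\cite{KS}.

\section{Preliminaries}
\label{sec:prelim}

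\subsection{Spans and connection times}

For $F\subseteq E$ let $\spn F$ be the set of edges whose endpoints are joined by
a path in $F$, and call $F$ \emph{independent} if it is a forest. We use only the
matroid properties of these notions. In particular, an independent subset of
$\spn F$ has at most $|F|$ elements. By Kruskal's rule, $e\in T$ exactly when $e$
is not in the span of the lighter edges.

Take the weights $\xi_e$ to be rate-one exponentials, and let
\[
\tau_e=\inf\bigl\{t\ge0:\ e\in\spn\{g\in E:\xi_g\le t\}\bigr\}.
\]

\begin{lemma}
\label{lem:tau}
$p_e=\E\tau_e$.
\end{lemma}

\begin{proof}
Define $\sigma\in[0,\infty]$ like $\tau_e$, but using only the edges $g\ne e$. It
is independent of $\xi_e$. Almost surely $e\in T$ if and only if $\xi_e<\sigma$,
and $\tau_e=\min(\xi_e,\sigma)$. Both sides therefore equal
$\E[1-\exp(-\sigma)]$.
\end{proof}

\subsection{A discrete model of the arrivals}

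Fix an ordering of $E$ and an integer $J\ge0$. A \emph{round} lists the edges
once in this order. Write down $2^{J+1}-1$ rounds in succession, and call the
positions $[N]=\{1,\dots,N\}$ of the resulting list \emph{slots}. Let $e(i)$ be
the edge in slot $i$, and let $e(x)=\{e(i):i\in x\}$ for $x\subseteq[N]$. For
$j=0,\dots,J$, \emph{layer} $j$ consists of the next $2^j$ rounds.

Slot $i$ is \emph{live} for $x\subseteq[N]$ if
$e(i)\notin\spn e(x\cap[i-1])$. Let $\Gr(x)$ be the set of slots of $x$ that are
live for $x$. This is the output of the greedy algorithm. Its slots carry
distinct edges, which form a maximal independent subset of $e(x)$. If
$x\subseteq x'$, then
\begin{equation}
\label{eq:greedy}
\Gr(x')\cap x\subseteq\Gr(x),\qquad
|\Gr(x)\setminus\Gr(x')|\le|x'\setminus x| .
\end{equation}
The inclusion is immediate. It gives
$\Gr(x')\setminus\Gr(x)\subseteq x'\setminus x$, and the inequality follows
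because $|\Gr(x')|\ge|\Gr(x)|$.

A \emph{$q$-random set} contains each slot with probability $q$, independently.

\begin{lemma}
\label{lem:limit}
Let $X_0$ be a $q$-random set. As $q\to0$ and $q2^J\to\infty$, the law of
$e(\Gr(X_0))$ converges to that of $T$.
\end{lemma}

\begin{proof}
The rounds in which the edges first appear in $X_0$ are i.i.d. With probability
tending to $1$, all edges appear and these rounds are distinct. Given this, the
order of first appearances is uniform. Later appearances are never live.
\end{proof}

\section{A tensorisation lemma}
\label{sec:tensor}

We identify subsets of $[N]$ with their indicator vectors. Let $X\subseteq[N]$ be
generated one slot at a time: given $X\cap[i-1]=x$, slot $i$ is included with
probability $q_i(x)$. Let $Y$ and $Z$ be random subsets of $[N]$ whose $2N$
coordinates are independent. For each $i$ and $x\subseteq[i-1]$ suppose we are
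given two nonnegative \emph{factors} $w_i^0(x)$ and $w_i^1(x)$, which may depend
on $Y_1,\dots,Y_i$ and on $Z_i$. They correspond to omitting and including slot
$i$. For $x\subseteq[N]$ put
\[
w(x)=\prod_{i=1}^Nw_i^{x_i}(x\cap[i-1]).
\]

\begin{lemma}
\label{lem:tensor}
Suppose that for all $i$, all $x\subseteq[i-1]$, all values of
$Y_1,\dots,Y_{i-1}$ and all $r>0$,
\begin{equation}
\label{eq:oneslot}
\log\bigl(1-q_i(x)+q_i(x)r\bigr)\le
\Psi(r):=\E_{Y_i}\log\E_{Z_i}\max\bigl(w_i^0(x),\,r\,w_i^1(x)\bigr).
\end{equation}
Then for every $F:2^{[N]}\to(0,\infty)$,
\[
\log\E F(X)\le\E_Y\log\E_Z\max_{x\subseteq[N]}w(x)F(x).
\]
\end{lemma}

\begin{proof}
For $x\subseteq[i]$ define $V_i(x)$ and $H_i(x)$ by $V_N=H_N=F$ and, for
$x\subseteq[i-1]$,
\begin{align*}
V_{i-1}(x)&=(1-q_i(x))V_i(x)+q_i(x)V_i(x\cup\{i\}),\\
H_{i-1}(x)&=\max\bigl(w_i^0(x)H_i(x),\ w_i^1(x)H_i(x\cup\{i\})\bigr).
\end{align*}
Then $V_i$ is deterministic and positive, while $H_i$ depends on $Y$ and on
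$Z_{i+1},\dots,Z_N$. Also $V_0(\varnothing)=\E F(X)$ and
$H_0(\varnothing)=\max_xw(x)F(x)$. Put $U_i(x)=\E_ZH_i(x)$. We prove by downward
induction on $i$ that
\begin{equation}
\label{eq:induct}
\log V_i(x)\le\E\bigl[\log U_i(x)\bigm|Y_1,\dots,Y_i\bigr]
\qquad(x\subseteq[i]).
\end{equation}
The case $i=N$ is an equality, and the case $i=0$ is the lemma.

Assume \eqref{eq:induct} for $i$. Fix $x\subseteq[i-1]$ and $Y_1,\dots,Y_i$, and
write $v_0=V_i(x)$, $v_1=V_i(x\cup\{i\})$. Let $B$ be the event, determined by
$Z_i$, that $w_i^1(x)v_1>w_i^0(x)v_0$. Set
\[
\alpha=\E_{Z_i}[w_i^0(x)\one_{B^c}],\qquad \beta=\E_{Z_i}[w_i^1(x)\one_B].
\]
Since $H_i$ does not depend on $Z_i$, we have
$U_{i-1}(x)\ge\alpha U_i(x)+\beta U_i(x\cup\{i\})$. The function
$(s,t)\mapsto\log(\alpha\exp s+\beta\exp t)$ is convex and increasing. Jensen's
inequality and \eqref{eq:induct} therefore give
\[
\E\bigl[\log U_{i-1}(x)\bigm|Y_1,\dots,Y_i\bigr]\ge\log(\alpha v_0+\beta v_1)
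=\log\E_{Z_i}\max\bigl(w_i^0(x)v_0,\,w_i^1(x)v_1\bigr).
\]
Average over $Y_i$. By \eqref{eq:oneslot} with $r=v_1/v_0$, the result is at
least $\log V_{i-1}(x)$.
\end{proof}

\section{Increasing functions}
\label{sec:upper}

Fix $q\in(0,1/2)$ and $J$, and put
\begin{equation}
\label{eq:param}
\theta=\frac13,\qquad y=\frac{(1-\theta)\,q}{\log(1/\theta)}=\frac{2q}{3\log3}<q .
\end{equation}
Let $X=\Gr(X_0)$ for a $q$-random set $X_0$. In the notation of
\S\ref{sec:tensor}, $q_i(x)=q$ if $i$ is live for $x$, and $q_i(x)=0$ otherwise.
Let $Y$ be $y$-random and $Z$ be $q$-random, independently.

Write $Y^{(j)}$ for the part of $Y$ in layer $j$. For a slot $i$ in layer $j$ let
\[
D_i=\#\bigl\{k<j:\ e(i)\in\spn e(Y^{(k)})\bigr\},
\]
and call $i$ \emph{light} if $D_i=0$. Note that $D_i$ is determined by
$Y_1,\dots,Y_{i-1}$.

\subsection{The inequality for one slot}

If $i$ is not live for $x$, put $w_i^0(x)=1$ and $w_i^1(x)=0$. If it is live, put
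\[
w_i^0(x)=\begin{cases}\theta,&i\in Y,\\1,&i\notin Y,\end{cases}
\qquad
w_i^1(x)=\begin{cases}
1,&i\text{ is light and }i\in Y\cup Z,\\
1/\theta,&i\text{ is not light and }i\in Z,\\
0,&\text{otherwise.}\end{cases}
\]
Thus passing over a live slot of $Y$ costs a factor $\theta$. A light slot may be
taken from either $Y$ or $Z$. Any other slot must be taken from $Z$, and earns a
factor $1/\theta$ in compensation.

\begin{lemma}
\label{lem:slotA}
These factors satisfy \eqref{eq:oneslot}.
\end{lemma}

\begin{proof}
If $i$ is not live, both sides vanish. Otherwise we must show
$\Psi(r)\ge\log(1-q+qr)$. In each of four cases we bound the maximum in $\Psi$
from below by specifying when its second entry is used. Recall that
$\log(1-q+qr)\le-q(1-r)$, and that $y\log\theta=-q(1-\theta)$ by
\eqref{eq:param}.

\emph{Case 1: $r\le\theta$.} Never use it. Then
$\Psi(r)\ge y\log\theta=-q(1-\theta)\ge-q(1-r)$.

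\emph{Case 2: $i$ is light and $\theta<r\le1$.} Use it when $i\in Y$. By
concavity of the logarithm on $[\theta,1]$,
\[
\Psi(r)\ge y\log r\ge y\,\frac{1-r}{1-\theta}\log\theta=-q(1-r).
\]

\emph{Case 3: $i$ is light and $r>1$.} Use it when $i\in Y\cup Z$. Then
\[
\Psi(r)\ge y\log r+(1-y)\log(1-q+qr)\ge\log(1-q+qr).
\]

\emph{Case 4: $i$ is not light and $r>\theta$.} Use it when $i\in Z$, and put
$s=r/\theta-1>0$. The inner expectation is at least $1+qs$ if $i\notin Y$, and at
least $\theta(1+qs)$ if $i\in Y$. With $a=1-q(1-\theta)\ge\theta$ we have
$y\log\theta\ge\log a$, so
\[
\Psi(r)\ge\log\bigl(a(1+qs)\bigr)\ge\log(a+q\theta s)=\log(1-q+qr).\qedhere
\]
\end{proof}

\subsection{Charging the penalties to individual edges}

Let $R$ be the set of light slots of $Y$. It is a function of $Y$.

\begin{lemma}
\label{lem:charge}
If $w(x)>0$, then $x\subseteq R\cup Z$ and
\[
w(x)\le\prod_{i\in x}\theta^{(D_i-1)_+}.
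\]
\end{lemma}

\begin{proof}
By the definition of $w_i^1$, every slot of $x$ is live for $x$ and lies in
$R\cup Z$. In particular the slots of $x$ carry distinct edges, and these form an
independent set. Let $K_j$ be the set of slots of $Y^{(j)}\setminus x$ that are
live for $x$. Then
\begin{equation}
\label{eq:wx}
w(x)=\theta^{\sum_j|K_j|}\;\theta^{-\#\{i\in x:\,D_i\ge1\}} .
\end{equation}

Fix $j$, and let $x^{\le j}$ be the part of $x$ in layers $0,\dots,j$. A slot of
$Y^{(j)}$ belongs to $x$, or is not live, or belongs to $K_j$. Hence
\[
e(Y^{(j)})\subseteq\spn e(x^{\le j}\cup K_j).
\]
Let $F_j$ be the set of $i\in x\setminus x^{\le j}$ with
$e(i)\in\spn e(Y^{(j)})$. Then $e(x^{\le j}\cup F_j)$ is an independent set of
size $|x^{\le j}|+|F_j|$ inside $\spn e(x^{\le j}\cup K_j)$. It follows that
$|F_j|\le|K_j|$. Summing over $j$,
\[
\sum_j|K_j|\ge\sum_j|F_j|=\sum_{i\in x}D_i .
\]
Insert this into \eqref{eq:wx}.
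\end{proof}

\subsection{The percolation parameters}

Given $Y$ and $Z$, form $Z'\subseteq Z$ by keeping each slot $i$ with probability
$\theta^{(D_i-1)_+}$, independently. Given $Y$ alone, the edge set $e(R\cup Z')$
has the product law $\PP_\pi$, where $\pi=\pi(Y)$ is defined by
\begin{equation}
\label{eq:pi}
\pi_e=\begin{cases}1,&e\in e(R),\\[2pt]
1-\displaystyle\prod_{i:\,e(i)=e}\bigl(1-q\,\theta^{(D_i-1)_+}\bigr),
&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}
\label{lem:mean}
$\E\pi_e\le9q+(36\log3)\,p_e$ for every edge $e$.
\end{lemma}

\begin{proof}
Since $Y_i$ is independent of $D_i$, and since $y\le q$ and $\theta=1/3$, a union
bound gives
\[
\E\pi_e\le\sum_{i:\,e(i)=e}\E\bigl[y\one_{\{D_i=0\}}+q\,\theta^{(D_i-1)_+}\bigr]
\le3q\sum_{i:\,e(i)=e}\E\,\theta^{D_i}.
\]
Put $u_j=\PP\bigl(e\notin\spn e(Y^{(j)})\bigr)$. The layers are independent, and
layer $j$ contains $2^j$ slots carrying $e$. Therefore $\E\pi_e\le3A$, where
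\[
A=\sum_{j=0}^Ja_j,\qquad a_j=q2^j\prod_{k<j}\Bigl(\frac13+\frac23u_k\Bigr).
\]
We have $a_0=q$ and $a_j\le q2^j$, so
$a_{j+1}\le\frac23a_j+\frac43q2^ju_j$. Summing over $j$ yields
\begin{equation}
\label{eq:Asum}
A\le3q+4q\sum_{j=0}^J2^ju_j .
\end{equation}

The set $e(Y^{(j)})$ contains each edge independently with probability
$1-(1-y)^{2^j}\ge1-\exp(-y2^j)$. Hence $u_j\le\PP(\tau_e>y2^j)$, and by
Lemma~\ref{lem:tau},
\[
y\sum_j2^ju_j\le\E\sum_{j\ge0}y2^j\one_{\{y2^j<\tau_e\}}\le2\,\E\tau_e=2p_e .
\]
As $q/y=\frac32\log3$, inequality \eqref{eq:Asum} becomes
$A\le3q+(12\log3)\,p_e$.
\end{proof}

\subsection{Proof of Theorem A}

Suppose first that $f$ is increasing and strictly positive. Fix $Y$, $Z$ and a
set $x$ with $w(x)>0$. By Lemma~\ref{lem:charge}, the conditional probability
that $x\subseteq R\cup Z'$ is at least $w(x)$. On that event
$f(e(R\cup Z'))\ge f(e(x))$. Consequently
\[
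\max_xw(x)f(e(x))\le\E\bigl[f(e(R\cup Z'))\bigm|Y,Z\bigr].
\]
The average of the right side over $Z$ is $\E_\pi f$, with $\pi$ as in
\eqref{eq:pi}. Lemmas~\ref{lem:tensor} and \ref{lem:slotA} now give
\begin{equation}
\label{eq:discreteA}
\log\E f(e(X))\le\E\log\E_\pi f .
\end{equation}

The vector $\pi$ depends on $q$ and $J$ but not on $f$. Let $q\to0$ and
$q2^J\to\infty$ along a sequence for which its law on the compact set $[0,1]^E$
converges. By Lemma~\ref{lem:mean} the limit satisfies
$\E\pi_e\le(36\log3)p_e\le40p_e$. The map $\pi\mapsto\log\E_\pi f$ is continuous
on $[0,1]^E$, so \eqref{eq:discreteA} and Lemma~\ref{lem:limit} give
\eqref{eq:A}. For general increasing $f\ge0$, apply this to $f+\varepsilon$ and
use monotone convergence as $\varepsilon\downarrow0$. \qed

\section{Decreasing functions, and the corollaries}
\label{sec:lower}

\subsection{Proof of Theorem B}

Now let $X$ itself be a $q$-random set, with $q<1/2$. Let $Y$ be $y$-random with
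$y=q/\log2$, and let $Z$ be $\frac12$-random. Use the factors
\[
w_i^0=\begin{cases}0,&i\in Y\cap Z,\\1,&\text{otherwise,}\end{cases}
\qquad
w_i^1=\begin{cases}1,&i\in Y,\\1/2,&i\notin Y.\end{cases}
\]
Thus $w(x)=2^{-|x\setminus Y|}$ if $x\supseteq Y\cap Z$, and $w(x)=0$ otherwise.

We check \eqref{eq:oneslot} as in Lemma~\ref{lem:slotA}. If $r\le1$, use the
second entry when $i\in Y\cap Z$. By concavity,
\[
\Psi(r)\ge y\log\frac{1+r}2\ge-y(1-r)\log2=-q(1-r).
\]
If $1<r\le2$, use it when $i\in Y$. Again by concavity,
$\Psi(r)\ge y\log r\ge y(r-1)\log2=q(r-1)$. If $r>2$, always use it. Then
\[
\Psi(r)\ge\log\frac r2+q\ge\log\frac{r(1+q)}2\ge\log(1-q+qr).
\]

Let $f$ be decreasing and strictly positive, and let $x\supseteq Y\cap Z$. Apply
\eqref{eq:greedy} first to $x\cap Y\subseteq Y$ and then to
$x\cap Y\subseteq x$. This gives $\Gr(Y)\cap Z\subseteq\Gr(x\cap Y)$, and then a
set $D$ of at most $|x\setminus Y|$ slots with
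\[
(\Gr(Y)\cap Z)\setminus D\subseteq\Gr(x).
\]
Let $Z''$ be a further independent $\frac12$-random set. It misses $D$ with
probability $2^{-|D|}\ge w(x)$, and in that case
$\Gr(Y)\cap Z\cap Z''\subseteq\Gr(x)$. Therefore
\[
\max_xw(x)f\bigl(e(\Gr(x))\bigr)\le
\E\bigl[f\bigl(e(\Gr(Y)\cap Z\cap Z'')\bigr)\bigm|Y,Z\bigr].
\]
The average of the right side over $Z$ is $\E_\pi f$ with
$\pi=\frac14\one_{e(\Gr(Y))}$. By Lemma~\ref{lem:tensor},
\[
\log\E f\bigl(e(\Gr(X))\bigr)\le\E\log\E_\pi f .
\]
By Lemma~\ref{lem:limit}, both $e(\Gr(X))$ and $e(\Gr(Y))$ converge in law to $T$
as $q\to0$ and $q2^J\to\infty$. This proves the theorem for $f>0$, and the
general case follows as before. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary C1]
Let $\pi$ be as in Theorem A in the increasing case, and as in Theorem B in the
decreasing case. For $f=\prod_if_i$, independence gives
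$\E_\pi f=\prod_i\E_\pi f_i$. Hence, by \eqref{eq:A} and Jensen's inequality,
\[
\E f(T)\le\prod_i\exp\bigl(\E\log\E_\pi f_i\bigr)\le\prod_i\E\bigl[\E_\pi f_i\bigr]
=\prod_i\E f_i(T^\pm).
\]
For events, take $f$ to be the indicator of $A_1\circ\dots\circ A_k$, which is
monotone in the same direction as the $A_i$. The van den Berg--Kesten inequality
for product measures \cite{BK} gives $\E_\pi f\le\prod_i\PP_\pi(A_i)$, and the
same computation applies.
\end{proof}

\begin{proof}[Proof of Corollary C2]
The first bound is Corollary C1 for the indicators of the edges of $S$. For the
second, apply Theorem B to the indicator $f$ that $S$ is missed. Then
$\E_\pi f=(3/4)^{|T\cap S|}$, and $\E|T\cap S|=\sum_{e\in S}p_e$.
\end{proof}

\begin{remark}[duality]
\label{rem:dual}
The complement $E\setminus T$ is the maximum-weight basis of the dual matroid,
so it has the law of the minimum-weight basis of that matroid. Applying our
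results to it gives $\PP(S\cap T=\varnothing)\le40^{|S|}\prod_{e\in S}(1-p_e)$.
It also shows that, in Corollary C1, the set $T^+$ may be replaced by the union
of $T$ with an independent percolation of density $3/4$.
\end{remark}

\begin{remark}[entropy]
Let $G$ have $n$ vertices and put $h=\sum_ep_e\log(1/p_e)$. Taking $S$ to be a
spanning tree in Corollary C2 shows that the Shannon entropy of $T$ is at least
$h-(n-1)\log40$. By subadditivity, any random edge set with the same marginals
has entropy at most $h+(n-1)$. So $T$ has the largest entropy that its marginals
allow, up to a universal constant per vertex.
\end{remark}

\section{The Kruskal martingale}
\label{sec:mart}

\subsection{A doubly stochastic matrix}

Let $g_1,g_2,\dots$ be the edges of $T$ in increasing order of weight, and let
$\mathcal F_k=\sigma(g_1,\dots,g_k)$. Put
$L_k=E\setminus\spn\{g_1,\dots,g_{k-1}\}$. Given $\mathcal F_{k-1}$, the edges of
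$L_k$ are in uniformly random order. Hence $g_k$ is uniform on $L_k$, and the
rest of the tree has the law of the minimum spanning tree of the contraction
$G_k=G/\{g_1,\dots,g_{k-1}\}$.

Write $p_e(H)$ for the marginal of $e$ in a graph $H$, with $p_g(H/g)=0$. For
$g,e\in L_k$ define
\[
\Delta_k(g,e)=p_e(G_k)-p_e(G_k/g),
\]
and put $\Delta_k(g,e)=0$ for $e\notin L_k$. The martingale
$m_k(e)=\PP(e\in T\mid\mathcal F_k)$ then has increments
\begin{equation}
\label{eq:incr}
m_k(e)-m_{k-1}(e)=\one_{\{g_k=e\}}-\Delta_k(g_k,e).
\end{equation}

\begin{lemma}
\label{lem:ds}
The matrix $\Delta_k$ is doubly stochastic on $L_k\times L_k$.
\end{lemma}

\begin{proof}
With the same weights on both graphs, Kruskal's rule gives
$\MST(G_k/g)\subseteq\MST(G_k)$, so the entries are nonnegative. The two trees
differ in size by one, so each row sums to $1$. The increment \eqref{eq:incr} has
conditional mean zero and $g_k$ is uniform on $L_k$, so each column sums to $1$.
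\end{proof}

\begin{proof}[Proof of Theorem D1]
Let $e\ne f$. By orthogonality of the increments \eqref{eq:incr}, and after
discarding the nonpositive cross terms,
\[
p_{ef}-p_ep_f\le\sum_k\E\Bigl[\frac1{|L_k|}\sum_{g\in L_k}
\Delta_k(g,e)\Delta_k(g,f)\Bigr].
\]
The right side is nonnegative. By Lemma~\ref{lem:ds}, its sum over all $f\in E$
is
\[
\sum_k\E\Bigl[\frac{\one_{\{e\in L_k\}}}{|L_k|}\Bigr]=\sum_k\PP(g_k=e)=p_e .
\]
This is the first inequality. Since $|T|$ is constant, the covariances of
$\one_{e\in T}$ with all the edge indicators sum to zero. The sum of their
absolute values is thus twice the sum of their positive parts, which is at most
$2\bigl(p_e(1-p_e)+p_e\bigr)\le4p_e$.
\end{proof}

\subsection{Proof of Theorem D2}

We use Tropp's matrix Freedman inequality \cite[Theorem 1.2]{Tropp}. Let $M_k$ be
a martingale of self-adjoint $m\times m$ matrices with $M_0=0$ and increments of
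norm at most $1$, and let
$W_k=\sum_{l\le k}\E[(M_l-M_{l-1})^2\mid\mathcal F_{l-1}]$. Applied to $M$ and
$-M$, the inequality gives
\begin{equation}
\label{eq:freedman}
\PP\bigl(\exists k:\ \|M_k\|\ge t,\ \|W_k\|\le v\bigr)
\le2m\exp\Bigl(-\frac{t^2}{2v+2t/3}\Bigr).
\end{equation}

Put $\bar A_k=|L_k|^{-1}\sum_{e\in L_k}A_e$ and
$\Lambda_k=\sum_{l\le k}\bar A_l$. Consider the two martingales
\[
M_k=\E[S\mid\mathcal F_k]-\E S,\qquad M_k'=\sum_{l\le k}A_{g_l}-\Lambda_k .
\]
By \eqref{eq:incr}, the increment of $M$ is $A_{g_k}-B_k$, where
$B_k=\sum_e\Delta_k(g_k,e)A_e$. By Lemma~\ref{lem:ds}, both $A_{g_k}$ and $B_k$
lie between $0$ and $I$ in the semidefinite order, and both have conditional mean
$\bar A_k$. Moreover
\[
(A_{g_k}-B_k)^2\preceq2A_{g_k}^2+2B_k^2\preceq2A_{g_k}+2B_k .
\]
So $M$ has increments of norm at most $1$, and $W_k\preceq4\Lambda_k$. The same
two statements hold for $M'$, whose increment has conditional second moment at
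most $\bar A_k$.

Since $\sum_{l\le k}A_{g_l}\preceq\E[S\mid\mathcal F_k]$, we have
\begin{equation}
\label{eq:Lambda}
0\preceq\Lambda_k\preceq\E S+M_k-M_k' .
\end{equation}
Suppose $\|S-\E S\|\ge t$, and let $k$ be the first step at which
$\max(\|M_k\|,\|M'_k\|)\ge t$. Then \eqref{eq:Lambda} at step $k-1$ gives
$\|\Lambda_k\|\le\mu+2t+1$. Apply \eqref{eq:freedman} to $M$ and to $M'$ with
$v=4(\mu+2t+1)$. For $t\ge1$ we have $2v+2t/3\le8\mu+25t$, which gives the
theorem. For $t<1$ the claimed bound exceeds $1$. \qed

\begin{remark}[spectral sparsification]
Let $G$ be loopless with $n\ge2$ vertices and Laplacian $\mathcal L$. Put
$K=\max_eR_{\rm eff}(e)/p_e$, where $R_{\rm eff}$ is effective resistance. Sample
$k$ independent minimum spanning trees, and give each occurrence of $e$ the
weight $1/(kp_e)$. For $0<\varepsilon\le1$, the resulting Laplacian lies between
$(1-\varepsilon)\mathcal L$ and $(1+\varepsilon)\mathcal L$ with probability at
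least $1-4n\exp(-\varepsilon^2k/(33K))$. To see this, apply Theorem D2 to $k$
copies of $G$ glued at a vertex, with
$A_e=(Kp_e)^{-1}\mathcal L^{+/2}b_eb_e^{\mathsf T}\mathcal L^{+/2}$. Here $b_e$ is
the signed incidence vector of $e$ and $\mathcal L^{+/2}$ is the square root of
the pseudoinverse, so that $\mu=k/K$. On edge-transitive graphs $K=1$.
\end{remark}

\subsection{Infinite graphs}

\begin{corollary}
\label{cor:infinite}
Let $T$ be the free or the wired minimal spanning forest of an infinite,
connected, locally finite graph. Then Theorem D1 holds. Theorems A and B and
Corollaries C1 and C2 hold for functions, events and sets that involve finitely
many edges.
\end{corollary}

\begin{proof}
Each forest is the edgewise limit of the minimum spanning trees of a sequence of
finite multigraphs \cite[Proposition 3.1]{LPS}. For Theorem A, extend the
corresponding vectors $\pi$ by zero and take a subsequential limit in law on the
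compact space $[0,1]^E$. For strictly positive $f$ depending on finitely many
edges, both sides of \eqref{eq:A} converge, as they do in Theorem B. General
$f\ge0$ and the corollaries follow as before. Theorem D1 follows from Fatou's
lemma.
\end{proof}

In particular, the edge correlations of the minimal spanning forest of
$\mathbb Z^d$ are absolutely summable in every dimension. No information about
critical percolation is needed for this.

\section{Examples: proof of Proposition E}
\label{sec:examples}

(i) Take $k/2$ copies of the graph of \cite[\S5]{LPS}, in which two marked edges
have $\rho=p_{ef}/(p_ep_f)>1$, and glue them at one vertex. The trees in the
copies are independent. The $k$ marked edges therefore give the claim with
$c=\sqrt\rho$.

(ii) Let $G$ consist of $n$ parallel edges, and let $f$ be the indicator of the
nonempty sets. Then $\E f(T)=1$. If $\pi$ is deterministic and
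$\pi_e\le Cp_e=C/n<1$ for all $e$, then $\E_\pi f<1$.

(iii) We use exponential weights and two integer parameters $n$ and $m\ge2$. A
\emph{link of rate $r$} is a bundle of $\lceil rn\rceil$ parallel edges. A
\emph{timer} is a path of $m$ links of rate $\log m$. Build a graph $H$ from four
vertices $x,y,z,b$ as follows. Join $b$ to $x$ and to $y$ by links of rate $1$,
and join $x$ to $y$ and $b$ to $z$ by timers. Obtain $G$ by adding single edges
$e=xy$ and $f=xz$.

Consider connection times in $H$, multiplied by $n$. Let $A$ be the time at which
$y$ is joined to $x$, and $A'$ the time at which $y$ is joined to $\{x,z\}$. Let
$B$ and $B'$ be the corresponding times with $y$ and $z$ exchanged. For fixed $m$
all their moments are bounded as $n\to\infty$.

The edge $e$ is accepted if $n\xi_e<A<n\xi_f$, and only if $n\xi_e<A$. So
$np_e=\E A+o(1)$, and likewise $np_f=\E B+o(1)$. Both marked edges lie in $T$
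exactly when $e\in\MST(G/f)$ and $f\in\MST(G/e)$, that is, when $n\xi_e<A'$ and
$n\xi_f<B'$. So $n^2p_{ef}=\E[A'B']+o(1)$.

Let $n\to\infty$ and then $m\to\infty$. The rescaled time at which a timer is
completed tends to $1$ in $L^2$. The two links at $b$ open at independent
rate-one exponential times $U$ and $V$. Each of $A,A',B,B'$ is a Lipschitz
function of these four times, and in the limit
\[
A=A'=\min\bigl(1,\max(U,V)\bigr),\qquad B=B'=\max\bigl(1,\min(U,V)\bigr).
\]
Since $A=1$ whenever $B>1$,
\[
\E[A'B']-\E A\,\E B=(1-\E A)\,\E[B-1]>0 .
\]
Hence $p_{ef}>p_ep_f$ when $m$ is large and $n$ is large in terms of $m$. \qed

\section{Open problems}
\label{sec:open}

The constants $40$ and $1/4$ were chosen to keep the proofs short, and we do not
expect either to be sharp.

\begin{problem}[the constant per edge]
Find the least $C$ such that $\PP(S\subseteq T)\le C^{|S|}\prod_{e\in S}p_e$ for
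all graphs and all $S$. By Proposition E and Corollary C2, it lies in $(1,40]$.
\end{problem}

\begin{problem}[a canonical comparison]
In Theorem B the vector $\pi$ is read off from the tree, whereas in Theorem A it
is built from layers of percolation. Does Theorem A hold with $\pi_e=1$ on the
union of a bounded number of independent copies of $T$, and $\pi_e=\min(1,Cp_e)$
elsewhere?
\end{problem}

\begin{problem}[normal fluctuations]
For the uniform spanning tree, the number of tree edges in a set is
asymptotically normal whenever its variance diverges. Is the same true of
$|T\cap S|$ along every sequence of graphs and edge sets? Theorems D1 and D2
bound the variance and the tails, but do not give a limit law.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities with applications
to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

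\bibitem{FM} T.~Feder and M.~Mihail, \emph{Balanced matroids}, Proc. 24th ACM
Symposium on Theory of Computing (1992), 26--38.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds
versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021),
475--495.

\bibitem{Gupta} A.~Gupta, \emph{Pairwise edge correlations in random minimum
spanning trees: a universal bound and complete-graph negative correlation},
arXiv:2608.06816 (2026).

\bibitem{KKT} D.~R. Karger, P.~N. Klein and R.~E. Tarjan, \emph{A randomized
linear-time algorithm to find minimum spanning trees}, J. ACM \textbf{42} (1995),
321--328.

\bibitem{KKS} T.~Kaufman, R.~Kyng and F.~Sold\`a, \emph{Scalar and matrix
Chernoff bounds from $\ell_\infty$-independence}, Proc. ACM--SIAM Symposium on
Discrete Algorithms (2022).

\bibitem{KS} R.~Kyng and Z.~Song, \emph{A matrix Chernoff bound for strongly
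Rayleigh distributions and spectral sparsifiers from a few random spanning
trees}, Proc. 59th IEEE Symposium on Foundations of Computer Science (2018).

\bibitem{LPS} R.~Lyons, Y.~Peres and O.~Schramm, \emph{Minimal spanning forests},
Ann. Probab. \textbf{34} (2006), 1665--1692.

\bibitem{Mak} L.~Makowiec, \emph{Fixed forests in the minimum spanning tree and
cubic volume growth}, arXiv:2608.10654 (2026).

\bibitem{Mau} B.~Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal.
\textbf{1} (1991), 188--197.

\bibitem{PP} R.~Pemantle and Y.~Peres, \emph{Concentration of Lipschitz
functionals of determinantal and other strong Rayleigh measures}, Combin. Probab.
Comput. \textbf{23} (2014), 140--160.

\bibitem{Szn} A.-S. Sznitman, \emph{Decoupling inequalities and interlacement
percolation on $G\times\mathbb Z$}, Invent. Math. \textbf{187} (2012), 645--706.

\bibitem{Tal} M.~Talagrand, \emph{Concentration of measure and isoperimetric
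inequalities in product spaces}, Publ. Math. IH\'ES \textbf{81} (1995), 73--205.

\bibitem{TZ} P.~Tang and Z.~Zhang, \emph{From second moments to pairwise negative
correlation: applications to minimal and uniform spanning trees},
arXiv:2605.01444 (2026).

\bibitem{Tropp} J.~A. Tropp, \emph{Freedman's inequality for matrix martingales},
Electron. Commun. Probab. \textbf{16} (2011), 262--270.

\end{thebibliography}

\end{document}
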